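\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\sbim}{{\mathbb{S}Bim}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\undu}{{\underline{u}}}
\newcommand{\undw}{{\underline{w}}}
\newcommand{\undx}{{\underline{x}}}
\newcommand{\undy}{{\underline{y}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BS}{BS}
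\DeclareMathOperator{\grdim}{grdim}
\DeclareMathOperator{\grrk}{grrk}

\title{The Hom formula for Soergel modules\\ from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Patimo's Hom formula for Soergel modules over the structure algebra of an arbitrary Coxeter group. It rests on an exact sequence which describes how a translation functor acts on the quotient of the structure algebra attached to a lower set of the Bruhat order. Light leaves, support filtrations and braid relations are not needed, and Soergel's Hom formula for bimodules is obtained rather than assumed. The same sequence produces the cohomology submodule of an indecomposable Soergel bimodule.
\end{abstract}

\section*{Introduction}

Fix a Coxeter system $(W,S)$ with a realization $V$ over a field $\Bbbk$, and put $R=\Sym(V)$. Soergel's Hom formula \cite{Soe07} computes morphisms between Soergel bimodules in terms of the Hecke algebra $\calH$. Killing the left action of $V$ on a Soergel bimodule $B$ gives the Soergel module $\bar B=\Bbbk\otimes_RB$. For finite real reflection groups, Soergel showed that every right $R$-linear map between Soergel modules lifts to the bimodules (see \cite[Proposition 1.10]{Ric19}).

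Patimo \cite{Pat25} discovered that this can fail when $W$ is infinite, and that the remedy is to let the structure algebra $Z$ of the Bruhat graph act in place of $R$. Assuming that $V$ satisfies the GKM condition, he proved the two theorems below, of which the second is the main one. In the first, $B_w$ is the indecomposable bimodule attached to $w\in W$, the element $1^\otimes$ spans its lowest degree, and the $\calP_x\in Z$ are the Schubert classes.

\begin{introthm}[{\cite[Theorem 1]{Pat25}}]\label{iA}
The elements $\calP_x\cdot 1^\otimes$, for $x\leq w$, form both a left and a right $R$-basis of the submodule $H_w:=Z\cdot 1^\otimes$ of $B_w$. Hence $\grrk H_w=\sum_{x\leq w}v^{2\ell(x)-\ell(w)}$.
\end{introthm}

\begin{introthm}[{\cite[Theorem 2]{Pat25}}]\label{iB}
Put $\bar Z=\Bbbk\otimes_RZ$. For all Soergel bimodules $B$ and $B'$, reduction of morphisms is an isomorphism
\begin{equation}\label{hf1}
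\Bbbk\otimes_R\Hom^\bullet_{\sbim}(B,B')\xrightarrow{\ \sim\ }\Hom^\bullet_{\bar Z}(\bar B,\bar{B'}).
\end{equation}
In terms of the classes $[B],[B']\in\calH$ and the standard pairing, we have
\begin{equation}\label{hf2}
\grdim\Hom^\bullet_{\bar Z}(\bar B,\bar{B'})=(\bar{[B]},[B']).
\end{equation}
\end{introthm}

The proof of Theorem~\ref{iB} in \cite{Pat25} extends Soergel's argument. It builds the Schubert classes from the nil Hecke ring and follows their action on the support filtration of a bimodule. For this it needs structural results on that filtration \cite[Corollaries 3.13 and 3.18, Proposition 3.19]{Abe21}, which rest on Libedinsky's light leaves \cite{Lib08}. Formula \eqref{hf2} is then deduced from the Hom formula for bimodules.

We give a proof which needs none of these tools. For a lower set $\Omega$ of the Bruhat order, let $Z^\Omega$ be the ring of restrictions to $\Omega$ of elements of $Z$. We show that the translation functor $\theta_s$ fits into an exact sequence
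\[
0\to Z^{\Omega\cup\Omega s}(1)\to\theta_sZ^\Omega\to Z^{\Omega\cap\Omega s}(-1)\to 0.
\]
A Bott--Samelson bimodule $B$ is therefore an iterated extension of shifts of modules $Z^\Omega$. Let $R_e=Z^{\{e\}}$. Since every nonempty lower set contains $e$, the module $Z^\Omega\otimes_ZR_e$ is either $R$ or $0$. It follows that $B\otimes_ZR_e$ is free over $R$, and Theorem~\ref{iB} is a formal consequence of this freeness. Theorem~\ref{iA} comes from the first arrow of the sequence.

Apart from textbook properties of the Bruhat order, all that we use is proved below. The one exception is the isomorphism $[\sbim]\cong\calH$, which is part of the statement of \eqref{hf2} and plays no role in \eqref{hf1}.

Several ingredients have a history. The closest precedent for the exact sequence is Soergel's treatment of dihedral groups \cite[\S4]{Soe07}, taken up in \cite[\S3.2]{Abe21}. There a split version appears, for functions on unions of graphs. Our observation is that over $Z$ the sequence survives for all groups and all lower sets, and that no splitting is needed. The resulting filtrations are similar in spirit to the Schubert filtrations of Polo \cite{Pol89}. The Schubert basis is due to Kostant and Kumar \cite{KK86}. We construct it by checking one reflection at a time, a familiar device for moment graphs. Translation functors for $Z$, their self-adjointness and the comparison with bimodules are due to Fiebig \cite{Fie08} and, in the present generality, Abe \cite[\S5]{Abe21}; we include the short proofs. Modules over the dual nil Hecke ring of a general Coxeter group are also studied in a manuscript of Dyer \cite{Dye}, which we do not use and have not compared in detail with our argument.

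\section{Background and conventions}

The realization $V$ is a finite-dimensional representation of $W$ in which $s\in S$ acts by $\lambda\mapsto\lambda-\alpha_s^\vee(\lambda)\alpha_s$, for nonzero $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$ with $\alpha_s^\vee(\alpha_s)=2$. Write $T$ for the set of reflections of $W$. If $t=xsx^{-1}\in T$, then $(1-t)V$ is the line through $x(\alpha_s)$, and we choose a generator $\alpha_t$ of this line. We assume the \emph{GKM condition}: distinct reflections give distinct lines. In \cite{Pat25} the realization is also balanced. Our arguments do not use this, but the reader should assume it where the isomorphism $[\sbim]\cong\calH$ is quoted.

We place $V\subset R$ in degree $2$ and set $Q=R[\alpha_t^{-1}\mid t\in T]$. Note that $t(f)\equiv f\pmod{\alpha_t}$ for $f\in R$. Shifts are given by $M(i)^k=M^{i+k}$, and $\Hom^\bullet$ is the sum of the spaces of homogeneous maps of all degrees. In $\grdim$ and $\grrk$, a basis element of degree $i$ counts as $v^i$.

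We use three standard facts \cite[Chapters 1 and 2]{BB05}. Let $s_1\ldots s_k$ be a reduced expression for $w$.
\begin{itemize}
\item The products of its proper subwords are exactly the elements $x<w$.
\item The reflections $t$ with $tw<w$ are the elements $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$.
\item For $s\in S$, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$ preserve the Bruhat order (the lifting property).
\end{itemize}
A \emph{lower set} is a subset $\Omega\subset W$, possibly empty, such that $x\leq y\in\Omega$ implies $x\in\Omega$. When $s\in S$ is understood, we write
\[
\Omega^+=\Omega\cup\Omega s=\{x\mid\min(x,xs)\in\Omega\},\qquad
\Omega^-=\Omega\cap\Omega s=\{x\mid\max(x,xs)\in\Omega\}.
\]
By the lifting property these are again lower sets.

As in \cite{Pat25}, we work with Abe's version of Soergel bimodules \cite{Abe21}. Put $B_s=R\otimes_{R^s}R(1)$ and, for any expression $\undw=s_1\ldots s_k$, put $\BS(\undw)=B_{s_1}\otimes_R\cdots\otimes_RB_{s_k}$. Each of these bimodules $B$ is free as a left $R$-module and comes with a finite decomposition
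\[
B\subset B_Q:=Q\otimes_RB=\bigoplus_{x\in W}B_Q^x,\qquad bf=x(f)b\quad\text{for }b\in B_Q^x,\ f\in R.
\]
The only component of $R$ has index $e$, and those of $B_s$ have indices $e$ and $s$. In a tensor product the indices multiply. Morphisms are the bimodule maps which respect the decompositions, and $\sbim$ is obtained by closing under shifts, finite direct sums and summands. If $\undw$ is a reduced expression for $w$, then $1^\otimes=1\otimes\cdots\otimes1$ spans the lowest degree of $\BS(\undw)$, and $B_w$ is the term containing it in a decomposition into indecomposables.

The Hecke algebra $\calH$ has a standard basis $\{\bfH_x\}$ over $\mathbb Z[v^{\pm1}]$, and the elements $b_s=\bfH_s+v$ satisfy
\begin{equation}\label{hecke}
\bfH_xb_s=\bfH_{xs}+v\bfH_x,\qquad \bfH_{xs}b_s=\bfH_x+v^{-1}\bfH_{xs}\qquad(x<xs).
\end{equation}
The products $b_\undw=b_{s_1}\cdots b_{s_k}$ span $\calH$ and are fixed by the bar involution, which inverts $v$. Let $(-,-)$ be the bilinear form for which $\{\bfH_x\}$ is orthonormal. By \eqref{hecke}, right multiplication by $b_s$ is self-adjoint.

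The categorification theorem \cite[Theorem 4.3]{Abe21} (see also \cite{Abe24}) identifies the split Grothendieck group $[\sbim]$ with $\calH$, in such a way that $[\BS(\undw)]=b_\undw$ and $[B(-1)]=v[B]$.\footnote{With this normalization $v$ raises degrees on both sides of \eqref{hf2}. The opposite one, $[B(1)]=v[B]$, which is used in \cite{Abe21,Pat25}, differs from it by the bar involution. The two agree on self-dual bimodules.}

\section{The structure algebra and its Schubert basis}

\subsection{Demazure operators}

Call a function $z:W\to Q$ homogeneous of degree $d$ if all its values are. The \emph{structure algebra} $Z$ is the graded ring spanned by the homogeneous functions $z:W\to R$ such that
\[
z(tx)\equiv z(x)\pmod{\alpha_t}\qquad\text{for all }t\in T,\ x\in W.
\]
It is an $R$-algebra via the constant functions. A second homomorphism $\rho:R\to Z$ is given by $\rho(f)(x)=x(f)$.

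For $t\in T$ let $R_{(t)}=R[\alpha_u^{-1}\mid u\in T\setminus\{t\}]$, and let $Z_{(t)}$ be the set of functions $z:W\to R_{(t)}$ with $z(tx)\equiv z(x)\pmod{\alpha_tR_{(t)}}$ for all $x$. By the GKM condition the roots are pairwise non-associate primes of $R$. So a homogeneous function $W\to Q$ lies in $Z$ if and only if it lies in every $Z_{(t)}$.

For $s\in S$ and $z:W\to Q$, define
\[
(\partial_sz)(x)=\frac{z(xs)-z(x)}{x(\alpha_s)}.
\]
We call $z$ \emph{$s$-invariant} if $z(xs)=z(x)$ for all $x$, that is, if $\partial_sz=0$. The operator $\partial_s$ is linear over the $s$-invariant functions, and $\partial_sz$ is always $s$-invariant.

\begin{lemma}\label{demazure}
The operator $\partial_s$ preserves each $Z_{(t)}$, and hence it preserves $Z$.
\end{lemma}
\begin{proof}
Let $z\in Z_{(t)}$ and $x\in W$. If $tx=xs$, then $x(\alpha_s)\in\Bbbk^\times\alpha_t$, so $(\partial_sz)(x)$ lies in $R_{(t)}$, and it equals $(\partial_sz)(tx)$. Otherwise $x(\alpha_s)$ and $tx(\alpha_s)$ are units of $R_{(t)}$. The fractions $(\partial_sz)(x)$ and $(\partial_sz)(tx)$ then have congruent numerators and congruent denominators modulo $\alpha_t$.
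\end{proof}

Let $Z^s\subset Z$ be the subring of $s$-invariant functions. Choose $\varpi\in V$ with $\alpha_s^\vee(\varpi)=-1$ and put $\tau=\rho(\varpi)$, so that $\partial_s\tau=1$. The identity
\begin{equation}\label{split}
z=(z-\tau\partial_sz)+\tau\partial_sz
\end{equation}
shows that $Z=Z^s\oplus Z^s\tau$. Applied to $z=\rho(f)$, it also gives $R=R^s\oplus R^s\varpi$.

\subsection{Coordinates on \texorpdfstring{$Z$}{Z}}

Choose, in any way, a reduced expression $s_1\ldots s_k$ for each $w\in W$, and set
\[
\Delta_w(z)=(\partial_{s_1}\cdots\partial_{s_k}z)(e).
\]
Expanding this as a sum over subwords, we find
\begin{equation}\label{triang}
\Delta_w(z)=\frac{z(w)}{p_w}+\sum_{x<w}q_{w,x}\,z(x),\qquad
p_w=\prod_{i=1}^ks_1\cdots s_{i-1}(\alpha_{s_i}),
\end{equation}
where the $q_{w,x}\in Q$ are homogeneous of degree $-2\ell(w)$ and independent of $z$. Note that $\alpha_t$ divides $p_w$ whenever $tw<w$. By Lemma~\ref{demazure}, $\Delta_w$ maps $Z_{(t)}$ to $R_{(t)}$ and $Z$ to $R$.

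\begin{prop}\label{coord}
Let $d\in\mathbb Z$, and for each $w\in W$ let $c_w\in R$ be homogeneous of degree $d-2\ell(w)$. There is a unique $z\in Z$ of degree $d$ with $\Delta_w(z)=c_w$ for all $w$.
\end{prop}
\begin{proof}
The triangular system \eqref{triang} has a unique solution $z:W\to Q$, and it is homogeneous of degree $d$. Fix $t\in T$. To see that $z\in Z_{(t)}$, we show by induction on $\ell(w)$ that $z(w)\in R_{(t)}$, and that $z(w)\equiv z(tw)\pmod{\alpha_t}$ if $tw<w$.

Let $X=\{x\mid\ell(x)<\ell(w)\}$. Define $z'(x)=z(x)$ for $x\in X$. For $x\notin X$, put $z'(x)=z(tx)$ if $tx\in X$, and $z'(x)=0$ otherwise. Then $z'\in Z_{(t)}$ by the induction hypothesis. As $z$ and $z'$ agree on $X$, formula \eqref{triang} gives
\[
z(w)-z'(w)=p_w\bigl(c_w-\Delta_w(z')\bigr)\in p_wR_{(t)}.
\]
Thus $z(w)\in R_{(t)}$. If $tw<w$, then $\alpha_t$ divides $p_w$ and $z'(w)=z(tw)$, which proves the congruence.
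\end{proof}

The \emph{Schubert class} $\calP_x\in Z$ is the element of degree $2\ell(x)$ with $\Delta_w(\calP_x)=\delta_{w,x}$. This agrees with the definition in \cite[\S2]{Pat25}, since $(-1)^{\ell(w)}\Delta_w$ is evaluation on the element $D_w$ of the nil Hecke ring.

For $\Omega\subset W$, let $I_\Omega\subset Z$ be the ideal of functions vanishing on $\Omega$, and let $Z^\Omega=Z/I_\Omega$. If $\Omega$ is a lower set, then \eqref{triang} shows that
\begin{equation}\label{ideal}
I_\Omega=\{z\in Z\mid\Delta_w(z)=0\text{ for all }w\in\Omega\}.
\end{equation}
If $\Omega$ is moreover finite, it follows that $\{\calP_x\}_{x\in\Omega}$ is an $R$-basis of $Z^\Omega$. Using \eqref{triang} once more, we see that
\begin{equation}\label{generic}
Q\otimes_RZ^\Omega=\prod_{x\in\Omega}Q.
\end{equation}

\subsection{Soergel bimodules as \texorpdfstring{$Z$}{Z}-modules}

The \emph{translation functor} on graded $Z$-modules is $\theta_sM=M\otimes_{Z^s}Z(1)$, where $Z$ acts on the second factor. It is exact, because $Z$ is free over $Z^s$. For $\undw=s_1\ldots s_k$ we put $\theta_\undw=\theta_{s_k}\circ\cdots\circ\theta_{s_1}$. For a graded $R$-module $L$, we write $L_e$ for $L$ with $z\in Z$ acting as $z(e)$. In particular $R_e=Z^{\{e\}}$.

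Given $B\in\sbim$, let $z\in Z$ act on $B_Q^x$ as multiplication by $z(x)$. The constants then give the left action of $R$, and $\rho$ gives the right action.

\begin{lemma}\label{compare}
This action preserves $B$. We have $\BS(\undw)\cong\theta_\undw R_e$, with $1^\otimes$ corresponding to $1\otimes\cdots\otimes1$, and $\Hom^\bullet_\sbim(B,B')=\Hom^\bullet_Z(B,B')$ for all $B,B'\in\sbim$.
\end{lemma}
\begin{proof}
Suppose that $Z$ preserves $B$, and consider $B\otimes_{R^s}R=(B\otimes1)\oplus(B\otimes\varpi)$. The space $B_Q^x\otimes_{R^s}R$ lies in the components with indices $x$ and $xs$, so $a\in Z^s$ acts on it by the scalar $a(x)$. Hence $a$ acts by $b\otimes f\mapsto ab\otimes f$, while $\tau$ acts by $b\otimes f\mapsto b\otimes f\varpi$. Therefore $Z=Z^s\oplus Z^s\tau$ preserves $B\otimes_{R^s}R$, and the $Z$-linear map $B\otimes_{Z^s}Z\to B\otimes_{R^s}R$ extending $b\mapsto b\otimes1$ is bijective. By induction, $Z$ preserves $\BS(\undw)$ and $\BS(\undw)\cong\theta_\undw R_e$.

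Morphisms of $\sbim$ commute with $Z$, so $Z$ also preserves summands. Conversely, a $Z$-linear map $B\to B'$ is a bimodule map. It respects the decompositions by \eqref{generic}, applied to a finite lower set containing the indices of all nonzero components of $B$ and $B'$.
\end{proof}

\begin{lemma}\label{adjoint}
For graded $Z$-modules $M$ and $N$ there is a natural $R$-linear isomorphism $\Hom_Z^\bullet(M,\theta_sN)\cong\Hom^\bullet_Z(\theta_sM,N)$.
\end{lemma}
\begin{proof}
In the basis $\{1,\tau\}$, the $Z^s$-bilinear form $\partial_s(zz')$ on $Z$ has the invertible matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. It therefore gives an isomorphism of $Z$-modules $\theta_sN\cong\Hom^\bullet_{Z^s}(Z,N)(-1)$. So both sides are identified with $\Hom^\bullet_{Z^s}(M,N)(-1)$.
\end{proof}

\section{Cohomology of lower sets}

\subsection{The exact sequence}

For $\Sigma\subset W$ put $J_\Sigma=Z^s\cap I_\Sigma$. If $\Sigma s=\Sigma$, then $\partial_s$ maps $I_\Sigma$ into $J_\Sigma$, and \eqref{split} gives
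\begin{equation}\label{stable}
I_\Sigma=J_\Sigma Z.
\end{equation}

\begin{prop}\label{sequence}
For every lower set $\Omega$ and every $s\in S$ there is an exact sequence of graded $Z$-modules
\[
0\to Z^{\Omega^+}(1)\to\theta_sZ^\Omega\to Z^{\Omega^-}(-1)\to0,
\]
whose first map sends $1$ to $1\otimes1$.
\end{prop}
\begin{proof}
Clearly $Z^s\cap I_\Omega=J_{\Omega^+}$ and $\partial_sI_\Omega\subset J_{\Omega^-}$. We claim that $\partial_sI_\Omega=J_{\Omega^-}$.

The claim does not involve our choice of reduced expressions. So we may assume that, whenever $x<xs$, the expression chosen for $xs$ is the one for $x$ followed by $s$. Then $\Delta_{xs}=\Delta_x\circ\partial_s$. Let $f\in J_{\Omega^-}$ be homogeneous. Proposition~\ref{coord} provides $z\in Z$ with
\[
\Delta_x(z)=0,\qquad\Delta_{xs}(z)=\Delta_x(f)\qquad\text{for all }x<xs.
\]
The functions $\partial_sz$ and $f$ have the same image under $\Delta_x$, and both are killed by $\Delta_{xs}$ because they are $s$-invariant. Hence $\partial_sz=f$. If $xs\in\Omega$, then $x\in\Omega^-$, so $\Delta_{xs}(z)=\Delta_x(f)=0$ by \eqref{ideal}. Thus $\Delta_w(z)=0$ for all $w\in\Omega$, that is, $z\in I_\Omega$. This proves the claim.

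It follows that the exact sequence $0\to Z^s\to Z\xrightarrow{\partial_s}Z^s(-2)\to0$ induces an exact sequence of $Z^s$-modules
\[
0\to Z^s/J_{\Omega^+}\to Z^\Omega\to(Z^s/J_{\Omega^-})(-2)\to0.
\]
Now apply $-\otimes_{Z^s}Z(1)$, and use \eqref{stable} for $\Sigma=\Omega^\pm$.
\end{proof}

The sequence has a counterpart in $\calH$. For a finite lower set $\Omega$ let $h_\Omega=\sum_{x\in\Omega}v^{-\ell(x)}\bfH_x$. If $x<xs$, then by \eqref{hecke} right multiplication by $b_s$ sends $v^{-\ell(x)}\bfH_x$ and $v^{-\ell(xs)}\bfH_{xs}$ to $v$ times and $v^{-1}$ times their sum, respectively. Therefore
\begin{equation}\label{shadow}
h_\Omega b_s=v\,h_{\Omega^+}+v^{-1}h_{\Omega^-}.
\end{equation}

\subsection{The cohomology submodule}

\begin{proof}[Proof of Theorem~\ref{iA}]
Let $s_1\ldots s_k$ be a reduced expression for $w$, and let $\Omega_i=\{x\mid x\leq s_1\cdots s_i\}$, so that $\Omega_i=\Omega_{i-1}\cup\Omega_{i-1}s_i$. Starting from $Z^{\Omega_0}=R_e$, Proposition~\ref{sequence} and the exactness of $\theta_{s_i}$ give, by induction, embeddings
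\[
Z^{\Omega_i}(i)\hookrightarrow\theta_{s_i}Z^{\Omega_{i-1}}(i-1)\hookrightarrow\BS(s_1\ldots s_i),\qquad1\mapsto1^\otimes.
\]
Hence $H_w\cong Z^{\Omega_k}(k)$, which has the left basis $\{\calP_x\}_{x\leq w}$. It is contained in $B_w$, since $B_w$ is a $Z$-submodule containing $1^\otimes$.

For the right action, let $F_n\subset Z^{\Omega_k}$ be the ideal of functions vanishing on the elements of length less than $n$. By \eqref{ideal}, the $\calP_x$ with $x\leq w$ and $\ell(x)=n$ form a left basis of $F_n/F_{n+1}$, and such a $\calP_x$ vanishes at every $y\neq x$ of length at most $n$. So $\rho(f)\calP_x\equiv x(f)\calP_x\pmod{F_{n+1}}$, and these elements form a right basis of $F_n/F_{n+1}$ as well.
\end{proof}

\section{Morphisms between Soergel modules}

For a graded $Z$-module $M$, let $E(M)=M\otimes_ZR_e=M/I_{\{e\}}M$. The functor $E$ is right exact, and $\Hom^\bullet_Z(M,L_e)=\Hom^\bullet_R(E(M),L)$ for every graded $R$-module $L$.

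\begin{prop}\label{free}
For every finite lower set $\Omega$ and every expression $\undw$, we have
\[
E(\theta_\undw Z^\Omega)\cong\bigoplus_iR(i)^{\oplus m_i},\qquad\text{where}\quad\sum_im_iv^i=(h_\Omega b_\undw,1).
\]
\end{prop}
\begin{proof}
We use induction on the length of $\undw$, for all $\Omega$ at once. Suppose that $\undw$ is empty. If $\Omega=\emptyset$, both sides vanish. Otherwise $e\in\Omega$, so $E(Z^\Omega)=R$ and $(h_\Omega,1)=1$.

Now let $\undw=s\undu$. Applying $\theta_\undu$ to Proposition~\ref{sequence} gives an exact sequence $0\to M'\to M\to M''\to0$, with
\[
M'=\theta_\undu Z^{\Omega^+}(1),\qquad M=\theta_\undw Z^\Omega,\qquad M''=\theta_\undu Z^{\Omega^-}(-1).
\]
Hence $E(M')\to E(M)\to E(M'')\to0$ is exact, and its outer terms are free by induction. In view of \eqref{shadow}, it remains to show that the first map is injective. Since $E(M')$ is free, we may check this after tensoring with $Q$.

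If $I_\Sigma$ kills a module $N$, then $I_{\Sigma\cup\Sigma s'}$ kills $\theta_{s'}N$ for any $s'\in S$, by \eqref{stable}. So $M$ and $M'$ are $Z^\Sigma$-modules for some finite lower set $\Sigma$ containing $e$. By \eqref{generic}, $Q\otimes_RE(M)$ is the direct summand of $Q\otimes_RM$ cut out by the idempotent at $e$, and likewise for $M'$. The map $Q\otimes_RE(M')\to Q\otimes_RE(M)$ is thus a summand of an injective map.
\end{proof}

\begin{remark}
This is where it matters that the class of lower sets is stable under $\Omega\mapsto\Omega^\pm$. For other subsets the induction cannot start: for instance, $E(Z^{\{s\}})=R/(\alpha_s)$.
\end{remark}

It costs nothing to prove \eqref{hf1} with an arbitrary module in place of $\Bbbk$.

\begin{theorem}\label{basechange}
Let $B,B'\in\sbim$ and let $L$ be a graded $R$-module. The map
\[
\Theta_L:L\otimes_R\Hom^\bullet_Z(B,B')\to\Hom^\bullet_Z(B,L\otimes_RB'),\qquad\Theta_L(l\otimes\phi)(b)=l\otimes\phi(b),
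\]
is an isomorphism. Moreover, $\Hom^\bullet_Z(\BS(\undx),\BS(\undy))$ is a free $R$-module of graded rank $(b_\undx,b_\undy)$, for all expressions $\undx$ and $\undy$.
\end{theorem}
\begin{proof}
The map $\Theta_L$ is compatible with shifts, sums and summands in $B$ and $B'$. We may therefore take $B=\BS(\undx)$ and $B'=\BS(\undy)$, and then $L\otimes_RB'=\theta_\undy L_e$ by Lemma~\ref{compare}. Let $\undy^\op$ be the reverse of $\undy$, and put
\[
F=E(\theta_{\undy^\op}B)=E(\theta_{\undx\,\undy^\op}Z^{\{e\}}).
\]
Lemma~\ref{adjoint} gives isomorphisms, natural in $L$,
\[
\Hom^\bullet_Z(B,L\otimes_RB')\cong\Hom^\bullet_Z(\theta_{\undy^\op}B,L_e)=\Hom^\bullet_R(F,L).
\]
By naturality with respect to the maps $R\to L$, $1\mapsto l$, they turn $\Theta_L$ into the canonical map $L\otimes_R\Hom^\bullet_R(F,R)\to\Hom^\bullet_R(F,L)$. This map is bijective, because $F$ is free of finite rank by Proposition~\ref{free}. The same proposition shows that $\Hom^\bullet_R(F,R)$ is free of graded rank $(b_\undx b_{\undy^\op},1)=(b_\undx,b_\undy)$.
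\end{proof}

\begin{proof}[Proof of Theorem~\ref{iB}]
Take $L=\Bbbk$ in Theorem~\ref{basechange}. We have $\Hom^\bullet_Z(B,B')=\Hom^\bullet_\sbim(B,B')$ by Lemma~\ref{compare}, and $\Hom^\bullet_Z(B,\bar{B'})=\Hom^\bullet_{\bar Z}(\bar B,\bar{B'})$. This gives \eqref{hf1}, and it gives \eqref{hf2} for Bott--Samelson bimodules.

Both sides of \eqref{hf2} are additive in $B$ and in $B'$, and both are multiplied by $v^{j-i}$ when $(B,B')$ is replaced by $(B(-i),B'(-j))$. The classes of Bott--Samelson bimodules span $[\sbim]\cong\calH$ over $\mathbb Z[v^{\pm1}]$, so \eqref{hf2} holds in general.
\end{proof}

As in \cite{Pat25}, indecomposability now passes from bimodules to modules.

\begin{cor}
For indecomposable $B\in\sbim$, the graded $\bar Z$-module $\bar B$ is indecomposable.
\end{cor}
\begin{proof}
The degree zero endomorphisms of $B$ form a finite-dimensional local algebra. By \eqref{hf1}, those of $\bar B\neq0$ form a quotient of it, which is again local.
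\end{proof}

\begin{thebibliography}{Abe24}

\bibitem[Abe21]{Abe21}
Noriyuki Abe.
\newblock A bimodule description of the Hecke category.
\newblock {\em Compos. Math.}, 157(10):2133--2159, 2021.

\bibitem[Abe24]{Abe24}
Noriyuki Abe.
\newblock A homomorphism between Bott--Samelson bimodules.
\newblock {\em Nagoya Math. J.}, 256:761--784, 2024.

\bibitem[BB05]{BB05}
Anders Bj\"orner and Francesco Brenti.
\newblock {\em Combinatorics of Coxeter groups}, volume 231 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2005.

\bibitem[Dye]{Dye}
Matthew~J. Dyer.
\newblock Modules for the dual nil Hecke ring.
\newblock Manuscript, \url{https://www3.nd.edu/~dyer/papers/nilhecke.pdf}.

\bibitem[Fie08]{Fie08}
Peter Fiebig.
\newblock The combinatorics of Coxeter categories.
\newblock {\em Trans. Amer. Math. Soc.}, 360(8):4211--4233, 2008.

\bibitem[KK86]{KK86}
Bertram Kostant and Shrawan Kumar.
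\newblock The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$.
\newblock {\em Adv. in Math.}, 62(3):187--237, 1986.

\bibitem[Lib08]{Lib08}
Nicolas Libedinsky.
\newblock Sur la cat\'egorie des bimodules de Soergel.
\newblock {\em J. Algebra}, 320(7):2675--2694, 2008.

\bibitem[Pat25]{Pat25}
Leonardo Patimo.
\newblock A Hom formula for Soergel modules, 2025.
\newblock \href{https://arxiv.org/abs/2504.06161}{arXiv:2504.06161}.

\bibitem[Pol89]{Pol89}
Patrick Polo.
\newblock Vari\'et\'es de Schubert et excellentes filtrations.
\newblock {\em Ast\'erisque}, 173--174:281--311, 1989.

\bibitem[Ric19]{Ric19}
Simon Riche.
\newblock La th\'eorie de Hodge des bimodules de Soergel (d'apr\`es Soergel et Elias--Williamson).
\newblock S\'eminaire Bourbaki, Exp. No. 1139. {\em Ast\'erisque}, 414:125--166, 2019.

\bibitem[Soe07]{Soe07}
Wolfgang Soergel.
\newblock Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen.
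\newblock {\em J. Inst. Math. Jussieu}, 6(3):501--525, 2007.

\end{thebibliography}
\end{document}
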